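# Oracle inequalities and minimax rates for the structured Cox model without bounded effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an oracle inequality for penalized partial likelihood in the nonparametric Cox model. It needs neither a bound on the covariate effects nor the usual condition $s^2\log p\lesssim n$. With $s$ active groups of size $d$ among $p$, the remainder is $s(d+\log(ep/s))/m$, where $m$ is the expected number of observed failures. The sample size condition is only that this remainder be below a constant. Matching lower bounds give the minimax rates for group-sparse and sparse additive Cox models. The proofs rest on a symmetrization inequality for the Cox score and a curvature bound, both with absolute constants.

## 1. Introduction

We observe $n$ independent copies of $(X,Z,\delta)$, where $Z=\min(T,U)$ and $\delta$ indicates that the failure time $T$ is observed. Given $X$, the censoring time $U$ is independent of $T$, and
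$$\mathbb P(T>t\mid X)=\exp\{-\Lambda_0(t)e^{g(X)}\}.$$
Here $\Lambda_0$ is continuous and $g$ is any measurable real function. Put $q=\mathbb P(\delta=1)>0$ and $m=nq$.

Let $\Psi=(\Psi_1,\dots,\Psi_p)$ be a square-integrable dictionary with blocks $\Psi_j(X)\in\mathbb R^d$, and let $f_b=\langle b,\Psi\rangle$. We study any minimizer $\hat b$ of
$$\ell(f_b)+\lambda\,\mathrm{pen}(b),\qquad \ell(f)=\frac1m\sum_i\delta_i\Big[\log\sum_{j:Z_j\ge Z_i}e^{f(X_j)}-f(X_i)\Big].$$
Dividing by $m$ instead of $n$ only rescales $\lambda$. The function $g$ is identified only up to a constant, so we measure $L^2$ errors by the variance or the standard deviation (sd).

### Previous results

* **Bradic and Song (2012, Theorems 1 and 2)** treat group penalties and a bounded dictionary, under a restricted eigenvalue condition on the sample Hessian. For fixed $d$ and fixed restricted eigenvalue, their bound on the squared empirical error has the form
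$$(1+\underline\omega^{-1})\|f_b-g\|_n^2+C\underline\omega^{-1}s\lambda_n^2,\qquad \lambda_n\gtrsim e^{|\beta^*|_1}n^{-1/4}\sqrt{\log pd},$$
where $\beta^*$ is the oracle vector. Unbounded effects cost a further factor $e^{Cs\lambda_n}$. The number $\underline\omega$ is the smallest cumulative risk weight of a subject. It is $O(1/n)$ for bounded effects, as the subject with the earliest observed time shows. They point out that minimax rates were unknown.
* **Huang, Sun, Ying, Yu and Zhang (2013)** obtain squared error $s\log p/n$ for the Lasso. They assume exact sparsity, bounded covariates and $s^2\log p\lesssim n$. The last condition persists in Yu, Bradic and Samworth (2021) and Fan, Gong and Sun (2021), and this bound is still the one used by Fan, Gao, Li and Lv (2026).
* **Kong and Nan (2014)** allow misspecification. They need an $\ell_1$-bounded parameter set, and their tuning parameter is exponential in a uniform bound on all the $f_b$.
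* Related oracle inequalities are due to Lemler (2016), Lv et al. (2018) and Xiao et al. (2020). For bounded $g$ in fixed dimension, Zhong, Mueller and Wang (2022) find minimax rates up to logarithms.

### What is new

1. Theorems 2 and 3 remove the factors $n^{1/4}$, $e^{|\beta^*|_1}$, $\underline\omega^{-1}$ and $e^{Cs\lambda_n}$ for the Bradic–Song estimator. If the dictionary has bounded kurtosis, $g$ is arbitrary and enters the constants only through one quantile of $|g(X)|$.
2. The condition $s^2\log p\lesssim n$ becomes $s\log p\lesssim m$. With a sorted penalty, $\log p$ becomes $\log(ep/s)$ in both the condition and the rate. I know of no earlier Cox oracle inequality that avoids both the quadratic sparsity condition and a uniform bound on the effects.
3. Theorem 4 gives minimax rates up to constants over sparse classes that are not uniformly bounded, including when failures are rare. To my knowledge these rates are new for the Cox model.
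4. For Gaussian designs, strong signals cost only a polynomial factor (Theorem 5).

As in Bradic and Song, covariates do not depend on time. Our hypotheses concern the population rather than the sample Hessian, so the two sets of hypotheses are not nested.

## 2. Results

### Notation

Write $T=\Lambda_0^{-1}(T')$, where $T'$ is exponential with rate $e^{g(X)}$. Replacing $(T,U)$ by $(T',\Lambda_0(U))$ changes neither the failure indicators nor the risk sets. **We therefore take $\Lambda_0(t)=t$** and $U\in[0,\infty]$.

Let $Q$ be the law of $(X,Z)$ given $\delta=1$, and let $\Psi^\circ=\Psi-\mathbb E_Q\Psi$. We write $h_i=h(X_i)$, $|\cdot|_\gamma$ for vector norms and $\|\cdot\|_y$ for $L^y$ norms. Put
$$\psi(t)=e^t-1-t,\qquad \rho(t)=\min(t^2,1).$$
Let $t_1<t_2<\cdots$ be the observed failure times, and let $I_k$ be the subject who fails at $t_k$. Define
$$W(t)=\sum_i1\{Z_i\ge t\}e^{g_i},\qquad \pi_{ki}=\frac{1\{Z_i\ge t_k\}e^{g_i}}{W(t_k)},\qquad \xi_i=\delta_i-\sum_k\pi_{ki}.$$
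Then $\sum_i\xi_i=0$. Given $t_k$ and the history before it, $I_k$ has law $\pi_k$.

With $u=f-g$, define
$$D(f)=\frac1m\sum_k\min_c\sum_i\pi_{ki}\psi(u_i-c),\qquad \mathcal E(f)=\inf_{c(\cdot)}\mathbb E_Q\,\psi\big(u(X)-c(Z)\big).$$
The $k$th minimum equals $\log\sum_i\pi_{ki}e^{u_i}-\sum_i\pi_{ki}u_i$. Hence
$$\ell(f)-\ell(g)=D(f)-\frac1m\sum_i\xi_iu_i.\tag{1}$$
So $D$ is the in-sample Kullback–Leibler divergence of the partial likelihood. The quantity $\mathcal E$ is the excess risk of Kong and Nan divided by $q$. Lemma 9 shows that $\mathbb ED(f)\le\mathcal E(f)$.

Throughout, $\zeta_1,\dots,\zeta_n$ are independent with density $e^{-|t|}/2$, and independent of the sample.

**Theorem 1 (symmetrization).** Conditionally on $(X_i,U_i)_{i\le n}$, every convex $F:\mathbb R^n\to[0,\infty)$ satisfies
$$\mathbb EF(\xi)\le\mathbb EF(22\zeta_1\delta_1,\dots,22\zeta_n\delta_n).$$

### The general oracle inequality

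Define the *period* $J$ of a failure by $2^J<Z\le2^{J+1}$. Fix any set $\mathcal J$ of $M\ge1$ periods, and put
$$V(h)=\sum_{l\in\mathcal J}\inf_c\mathbb E_Q\big[1\{J=l\}(h-c)^2\big],\qquad H(h)=\sum_{l\in\mathcal J}\inf_c\mathbb E_Q\big[1\{J=l\}\rho(h-c)\big].$$
The periods are used only in the analysis. Fix $x\ge1$ and a norm $\Omega$ with dual $\Omega^*$. Put
$$\lambda_x=\frac1m\Big\|\Omega^*\Big(\sum_i\zeta_i\delta_i\Psi^\circ(X_i)\Big)\Big\|_x,\qquad \nu^2=\frac{M(x+\log M)}m.$$

**Theorem 2.** Let pen be convex with values in $\mathbb R\cup\{\infty\}$, and fix $b$ with $\mathrm{pen}(b)<\infty$. Let $\|\cdot\|$ be a seminorm with $V(f_v)\le\|v\|^2$ for all $v$. Take $\lambda>0$ with $\lambda\ge240\lambda_x$, and take $A,\Gamma\ge0$ and $\mu\in(0,1]$. Set
$$r=40\sqrt{A/\mu}+800(\lambda\Gamma+\nu)/\mu,\qquad R=4(A/\lambda+\Gamma r).$$
Assume:

* **(C)** $\mathrm{pen}(b)-\mathrm{pen}(b+v)+\frac12\Omega(v)\le\Gamma\|v\|$ for all $v$.
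* **(M)** $H(f_v)\ge\mu r^2$ whenever $\|v\|=r$, $\Omega(v)\le R$ and $\mathrm{pen}(b+v)<\infty$.

Then, with probability at least $1-4e^{-x}-\mathbb P(D(f_b)>A)$,
$$\|\hat b-b\|\le r,\qquad \Omega(\hat b-b)\le R,\qquad D(f_{\hat b})\le D(f_b)+\lambda\Gamma r.$$

The last inequality has leading constant one. The choice $A=\mathcal E(f_b)/\eta$ gives $\mathbb P(D(f_b)>A)\le\eta$.

### The $L^2$ oracle inequality

Let $\mathcal B$ be convex, possibly all of $\mathbb R^{pd}$. Let pen equal $\Omega$ on $\mathcal B$ and $\infty$ elsewhere. Let $b\in\mathcal B$ vanish outside a set $S$ of $s\ge1$ groups. We consider two norms. Each comes with a complexity $\Delta$ and a restricted eigenvalue condition RE$(\kappa)$ on a seminorm $\|\cdot\|$.

**(P1) The Bradic–Song norms.** Assume $|\Psi_{jk}|\le K$ and $y_0:=x+\log(2pd)\le m$. For $\gamma_j\in[1,\infty]$, set
$$\Omega(v)=\sqrt{y_0}\sum_jd^{1-1/\gamma_j}|v_j|_{\gamma_j},\qquad \Delta=y_0\sum_{j\in S}d^{2-2/\gamma_j}.$$
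RE$(\kappa)$ means that $\|v\|^2\ge\kappa^2\sum_{j\in S}|v_j|_{\gamma_j}^2$ whenever $\Omega(v_{S^c})\le3\Omega(v_S)$.

**(P2) Group Slope** (Brzyski et al., 2019). Let $|v|_{(1)}\ge|v|_{(2)}\ge\cdots$ be the ordered Euclidean norms of the blocks. Set
$$\Omega(v)=\sum_j\omega_j|v|_{(j)},\qquad \omega_j^2=d+x+\log(p/j),\qquad \Delta=s\big(d+x+\log(ep/s)\big).$$
Assume one of the following, for all $j$ and all unit $u\in\mathbb R^d$:

* (a) $\|\langle u,\Psi_j^\circ\rangle\|_{L^y(Q)}\le K\sqrt y$ for all $y\ge2$, and $x^2\le m$.
* (b) $\mathrm{Var}_Q\langle u,\Psi_j\rangle\le K^2$, $|\Psi_j|_2\le K\sqrt d$, and $d\omega_1^2\le m$.

RE$(\kappa)$ means that $\|v\|\ge\kappa|v|_2$ whenever $\Omega(v)\le4\sqrt\Delta\,|v|_2$.

In both cases we take $\lambda=C_*K/\sqrt m$, where $C_*$ is the absolute constant of Lemma 7.

The next condition replaces boundedness of the effects.

**(T)** There is $B\ge1$ with the following property. For every $h=f_v-\mathbb Ef_v$ with $b+v\in\mathcal B$ and $\mathbb Eh^2\le1$, the event $\mathcal A=\{|g|\le B,\ |h|\le B\}$ satisfies
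$$\mathbb P(\mathcal A)\ge\tfrac12,\qquad \mathbb E[h^21_{\mathcal A^c}]\le\tfrac14\mathbb Eh^2.$$

Condition (T) is trivial when $g$ and all the effects are uniformly bounded. It also holds in two unbounded cases.

* **(T1)** $\mathbb Eh^4\le K_4(\mathbb Eh^2)^2$ for these $h$, with $K_4\ge1$, and $g$ is arbitrary. Take $B\ge6\sqrt{K_4}$ with $\mathbb P(|g|>B)\le1/(32K_4)$. Then $\mathbb P(\mathcal A^c)\le1/(16K_4)$, and Cauchy–Schwarz gives (T).
* **(T2)** $\mathbb Eg^2\le1$ and $\mathbb E[h^2(h^2+g^2)]\le K_4\mathbb Eh^2$ for these $h$. Take $B^2=4\max(K_4,1)$ and use Markov's inequality.

**Theorem 3.** Assume (T) and $\mathbb P(U\ge1\mid X)\ge c_0>0$. Assume (P1) or (P2), with RE$(\kappa)$ for the seminorm $\mathrm{sd}(f_v)$ and $0<\kappa\le K$. There are $c,C>0$, depending only on $(c_0,B)$, such that the following holds. If
$$\varrho^2:=A+\frac{K^2\Delta}{\kappa^2m}\le c,$$
then, with probability at least $1-5e^{-x}-\mathbb P(D(f_b)>A)$,
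$$\mathrm{sd}(f_{\hat b}-g)\le\mathrm{sd}(f_b-g)+C\varrho.$$
Under (P1), on the same event, the empirical standard deviations satisfy
$$\mathrm{sd}_n(f_{\hat b}-g)\le\mathrm{sd}_n(f_b-g)+C\varrho\sqrt{1+R_1},\qquad R_1=\varrho^2\sqrt{m/y_0}.$$

The value $1$ in the follow-up condition only fixes the additive constant in $g$. When $A$ is at most the stochastic term, $1+R_1$ takes the place of the factor $\underline\omega^{-1}e^{Cs\lambda_n}$ of Bradic and Song.

Under (P2), at a fixed confidence level, Theorem 3 reads
$$\mathrm{Var}(f_{\hat b}-g)\lesssim\mathrm{Var}(f_b-g)+\mathcal E(f_b)+\frac{s(d+\log(ep/s))}m.$$
If the study has a finite horizon and the single oracle $f_b$ is bounded above, then $\mathcal E(f_b)\lesssim\mathbb E(f_b-g)^2$ by Lemma 9. Section 8 shows that the term $\mathcal E(f_b)$ cannot be dropped in general.

### Minimax rates and strong signals

Fix a censoring law with $U\le a$ and $\mathbb P(U=a\mid X)\ge c_0$, where $a\in(0,\infty]$. Small $a$ means that failures are rare. Put $n_*=n\min(a,1)$ and assume $n_*\ge1$. For $1\le s\le p$, consider two classes. We will see that $m\asymp n_*$ on both.

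* In $\mathcal G_1$, $X\sim N(0,I_{pd})$ and $g=\langle b,X\rangle$, where $b$ has at most $s$ nonzero groups and $|b|_2\le1$.
* In $\mathcal G_2$, $X$ is uniform on $[0,1]^p$ and $g=\sum_{j\in S}\sum_{k\ge1}\theta_{jk}\phi_k(X_j)$. The $\phi_k$ are the nonconstant orthonormal trigonometric functions. We require $|S|\le s$, $\mathbb Eg^2\le1$, and $\sum_kk^{2\alpha}\theta_{jk}^2\le1$ for each $j$, where $\alpha>1/2$.

Set
$$\mathfrak r_1=\frac{s(d+\log(ep/s))}{n_*},\qquad \mathfrak r_2=\frac{s\log(ep/s)}{n_*}+s\,n_*^{-2\alpha/(2\alpha+1)}.$$

**Theorem 4.** Let $i\in\{1,2\}$. Every estimator $\hat g$ satisfies
$$\sup_{g\in\mathcal G_i}\mathbb P\big(\mathrm{Var}(\hat g-g)\ge c\min(1,\mathfrak r_i)\big)\ge0.15.$$
For each $\eta\in(0,1)$, a group Slope estimator (or zero, if $\mathfrak r_i$ exceeds a constant) satisfies
$$\sup_{g\in\mathcal G_i}\mathbb P\big(\mathrm{Var}(\hat g-g)>C_\eta\min(1,\mathfrak r_i)\big)\le\eta.$$
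The constants depend only on $c_0$, $\alpha$ and, where shown, $\eta$.

The rate $\mathfrak r_2$ has the form known for Gaussian additive regression (Raskutti, Wainwright and Yu, 2012), with the number of failures as the sample size.

**Theorem 5.** Suppose there is no censoring, $\Psi=X\sim N(0,I_{pd})$, $g=f_b$ and $\sigma=|b|_2$. Use (P2) with $K=1$ and $x^2\le n$. There are absolute constants $c,C$ such that $(1+\sigma^2)\Delta\le cn$ implies
$$\mathbb P\big(|\hat b-b|_2^2\le C(1+\sigma^2)^2\Delta/n\big)\ge1-4e^{-x}.$$

I do not claim that this power of $\sigma$ is optimal.

### Standard tools

We use the exponential local martingales of counting processes (Andersen et al., 1993), and Rademacher symmetrization and contraction (Ledoux and Talagrand, 1991).

Bernstein's inequality gives, for bounded $h$ and $y\ge1$,
$$\Big\|\sum_i\zeta_i\delta_ih_i\Big\|_y\le C\Big(\sqrt{my\,\mathbb E_Qh^2}+y\|h\|_\infty\Big).\tag{2}$$

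We also use Bousquet's (2002) inequality. Take a countable class of functions $G$ with values in $[0,1]$ and $n\mathbb EG^2\le w$. Let $\mathcal Z=\sup_G\pm\sum_i(G_i-\mathbb EG)$, with either fixed sign. With probability at least $1-e^{-y}$,
$$\mathcal Z\le2\mathbb E\mathcal Z+\sqrt{2wy}+\tfrac43y.\tag{3}$$

## 3. Proof of Theorem 1

The argument uses the idea behind Meyer's (1971) random time change. Exponential auxiliary variables for sequential choice models also appear in Caron and Doucet (2012).

Write $Y\preceq Y'$ for the convex order. We use four standard facts (Shaked and Shanthikumar, 2007).

* A conditional expectation of $Y$ is $\preceq Y$.
* For vectors with independent coordinates, it suffices to compare the coordinates.
* For symmetric real variables, it suffices that $\mathbb E(|Y|-t)_+\le\mathbb E(|Y'|-t)_+$ for all $t\ge0$.
* If $Y_j\preceq c_jY$ with $c_j>0$, then $\sum_jY_j\preceq(\sum_jc_j)Y$, by convexity.

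Condition on $(X_i,U_i)_{i\le n}$ and put $a_i=U_ie^{g_i}$. The $\delta_i$ are independent Bernoulli variables with means $1-e^{-a_i}$.

**Step 1: subjects with $a_i>1$.** Take standard exponentials $\eta_k,\eta_i'$, independent of each other and of the data. For every $i$, set
$$E_i=\sum_k\pi_{ki}\eta_k+(1-\delta_i)\eta_i'.$$
For $z\in[0,\infty)^n$,
$$\mathbb E\Big[\prod_i(1+z_i)e^{-z_iE_i}\,\Big|\,\text{data}\Big]=\prod_k\frac{1+z_{I_k}}{1+\sum_i\pi_{ki}z_i}.$$
There are at most $n$ factors, and each has conditional mean one given $t_k$ and the past. So the product has mean one. By uniqueness of Laplace transforms, the $E_i$ are independent standard exponentials.

Also $\xi_i=\mathbb E[1-E_i\mid\text{data}]$. With an independent copy $E'$, we get $\xi\preceq\mathbf 1-E\preceq E'-E$, and $E'-E$ has the law of $\zeta$. If $a_i>1$, then
$$\zeta_i\preceq\zeta_i\delta_i/(1-e^{-a_i})\preceq2\zeta_i\delta_i.$$
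Hence $(\xi_i1\{a_i>1\})_i\preceq2(\zeta_i\delta_i)_i$.

**Step 2: subjects with $a_i\le1$.** At each $t_k$, draw a fresh label $I_k'$ from $\pi_k$. Let $N_i(t)$ count either the $k$ with $t_k\le t$ and $I_k=i$, or those with $t_k\le t$ and $I_k'=i$. In both cases the $N_i$ have no common jumps, and $N_i$ has compensator $\Lambda_i(t)=e^{g_i}\min(Z_i,t)\le a_i$.

For $z_i\in(0,1]$, the process
$$\prod_{i:a_i\le1}z_i^{N_i(t)}e^{(1-z_i)\Lambda_i(t)}$$
is a local martingale bounded by $e^n$. Its limit therefore has mean one.

Form $Y_i$ by adding to $N_i(\infty)$ conditionally independent Poisson variables with means $a_i-\Lambda_i(\infty)$. Then $\mathbb E\prod z_i^{Y_i}=\prod e^{-(1-z_i)a_i}$. So the $Y_i$ are independent Poisson variables with means $a_i$.

Given the data, $Y_i-a_i$ has mean $\delta_i-\Lambda_i(\infty)$ in the first case and $\sum_k\pi_{ki}-\Lambda_i(\infty)$ in the second. The difference of these means is $\xi_i$. Each of the two vectors of means, with either sign, is $\preceq Y-Y'$, where $Y'$ is an independent copy of $Y$.

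Since $\mathbb P(Y_i\ge k)\le a_i^k/k!$, we have $\mathbb P(|Y_i-Y_i'|>t)\le4a_i2^{-t}$. Therefore
$$\mathbb E(|Y_i-Y_i'|-t)_+\le6a_i2^{-t}\le10(1-e^{-a_i})e^{-t/10}=\mathbb E(10|\zeta_i|\delta_i-t)_+.$$
Thus $(\xi_i1\{a_i\le1\})_i\preceq20(\zeta_i\delta_i)_i$. Adding the two steps proves the theorem. ∎

## 4. Curvature and the proof of Theorem 2

The next bound does not compare Hessians in sup norm, which is where the condition $s^2\log p\lesssim n$ usually comes from. It uses truncated functions, in the spirit of Mendelson (2015).

**Proposition 6.** Let $r\ge\nu$ and $R\ge0$. With probability at least $1-3e^{-x}$, for all $b$ and all $v$ with $V(f_v)\le r^2$ and $\Omega(v)\le R$,
$$D(f_{b+v})+D(f_b)\ge\frac{H(f_v)}{192}-R\lambda_x-r\nu.$$

*Proof.* All quantities are invariant under adding constants, so write $h=\langle v,\Psi^\circ\rangle$. By continuity it suffices to treat a countable dense set of $v$. Define
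$$\hat H(h)=\frac1m\sum_k\inf_c\sum_i\pi_{ki}\rho(h_i-c).$$
We have $\rho\le e\psi$ and $\rho(t-t')\le2\rho(t)+2\rho(t')$. Hence
$$\hat H(h)\le6\big(D(f_{b+v})+D(f_b)\big).\tag{4}$$

Put $m_l=mQ(J=l)$ and $\mathcal L=\{l\in\mathcal J:m_l\ge32(x+\log M)\}$. The discarded periods satisfy $\sum_{l\in\mathcal J\setminus\mathcal L}m_l\le32m\nu^2$. From now on $l\in\mathcal L$, and $Q_l$ is the law of $X$ given $\delta=1$ and $J=l$.

**Step 1: bounded weights.** Let $\tau_l=2^{l-1}$ and $\theta_l=\tau_le^{g(X)}$. Period $l$ is $(2\tau_l,4\tau_l]$, so
$$p_l:=\mathbb P(\delta=1,J=l\mid X,U)\le2\theta_le^{-2\theta_l}1\{U\ge\tau_l\}.$$
Set $w_l=\frac14p_le^{\theta_l}1\{T\ge\tau_l\}$. Then
$$\mathbb E[w_l\mid X,U]=\frac{p_l}4,\qquad w_l\le\tfrac12\theta_le^{-\theta_l}1\{Z\ge\tau_l\},\qquad \sum_lw_l\le\sum_l\int_{\theta_l/2}^{\theta_l}e^{-t}dt\le1.$$
Write $w_{il}$ for the weight of subject $i$. If $t_k\le\tau_l$, then $\pi_{ki}\ge2w_{il}/(\tau_lW(t_k))$. The intervals $(\tau_l/2,\tau_l]$ are disjoint, so
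$$m\hat H(h)\ge\sum_lB_l\inf_c\sum_iw_{il}\rho(h_i-c),\qquad B_l=\frac2{\tau_l}\sum_{t_k\in(\tau_l/2,\tau_l]}\frac1{W(t_k)}.\tag{5}$$

**Step 2: each $B_l$ is at least $1/4$.** By Chernoff's bound, $\sum_iw_{il}\ge m_l/8$ except with probability $e^{-m_l/32}$. On that event, $\tau_lW(t)\ge m_l/4$ for $t\le\tau_l$.

Define the predictable process $\phi(t)=m_l/(4\tau_lW(t))$ for $t\in(\tau_l/2,\tau_l]$ with $W(t)>0$, and $\phi(t)=0$ otherwise. The variable
$$\exp\Big(-\sum_k\phi(t_k)+\int(1-e^{-\phi})W\,dt\Big)$$
has mean at most one. On the event above, $\phi\le1$, so the integral is at least $m_l/16$. The sum equals $m_lB_l/8$.

Markov's inequality now gives $\mathbb P(B_l<1/4)\le2e^{-m_l/32}$. So all $B_l\ge1/4$, except with probability $2e^{-x}$.

**Step 3: removing the infimum over $c$.** By continuity, choose $c_l=c_l(h)$ with
$$\mathbb E_{Q_l}\rho((h-c_l)_+)=\mathbb E_{Q_l}\rho((c_l-h)_+).$$
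Let $\bar h_l$ and $\sigma_l^2$ be the mean and variance of $h$ under $Q_l$. We claim that
$$(c_l-\bar h_l)^2\le8\sigma_l^2.\tag{6}$$
By symmetry we may suppose $t=c_l-\bar h_l>2\sigma_l$. The left side of the defining equation is at most $\rho(t)\sigma_l^2/t^2$, because $\rho(u)/u^2$ is nonincreasing for $u>0$. By Chebyshev's inequality, the right side is at least $\frac14\rho(t)(1-4\sigma_l^2/t^2)$. This gives (6).

For signs $\chi\in\{-1,1\}^{\mathcal L}$, put
$$G^{h,\chi}=\sum_lw_l\,\rho\big((\chi_l(h-c_l))_+\big)\in[0,1].$$
If $c\le c_l$, then $|h_i-c|\ge(h_i-c_l)_+$. If $c\ge c_l$, then $|h_i-c|\ge(c_l-h_i)_+$. On the event of Step 2, (5) therefore gives
$$m\hat H(h)\ge\frac14\min_\chi\sum_iG_i^{h,\chi}.\tag{7}$$
For every $\chi$ we have $n\mathbb EG^{h,\chi}=\frac18\sum_lm_l\mathbb E_{Q_l}\rho(h-c_l)$. Hence, using (6) for the upper bound,
$$m\big(H(h)/8-4\nu^2\big)\le n\mathbb EG^{h,\chi}\le\tfrac98mr^2.\tag{8}$$

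**Step 4: uniformity in $v$.** Fix $\chi$, and let $\mathcal Z=\sup_v\sum_i(\mathbb EG^{h,\chi}-G_i^{h,\chi})$. Independently give subject $i$ the label $L_i=l$ with probability $w_{il}$, and no label with the remaining probability. Then $G_i^{h,\chi}$ is the conditional mean of $\rho((\chi_{L_i}(h_i-c_{L_i}))_+)$, taken as zero for unlabelled subjects.

Apply Jensen's inequality, symmetrization, and contraction with Lipschitz constant 2. This gives
$$\mathbb E\mathcal Z\le4\,\mathbb E\sup_v\sum_{i\text{ labelled}}\varepsilon_i(h_i-c_{L_i}),$$
where the $\varepsilon_i$ are Rademacher signs. Split $h_i-c_{L_i}$ into $h_i$, $-\bar h_{L_i}$ and $\bar h_{L_i}-c_{L_i}$.

By Step 1, the labelled pairs $(X_i,L_i)$ are distributed as the pairs $(X_i,J_i)$ of failures with $J_i\in\mathcal L$, each kept with probability $1/4$. Deleting terms does not increase the expected norm of a Rademacher sum, and $\mathbb E|\zeta_i|=1$. So the first part contributes at most $mR\lambda_x$.

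The second part obeys the same bound by Jensen's inequality, since $\bar h_{L_i}=\mathbb E[h_i\mid L_i]$. By (6) and Cauchy–Schwarz, the third contributes at most
$$\sqrt{8mr^2}\,\Big(\sum_l\frac1{m_l}\mathbb E\Big(\sum_{i:L_i=l}\varepsilon_i\Big)^2\Big)^{1/2}\le r\sqrt{2mM}.$$
Thus $\mathbb E\mathcal Z\le m(8R\lambda_x+6r\nu)$.

Apply (3) with $w=\frac98mr^2$ and $y=x+M\le2m\nu^2$, and take a union bound over the at most $2^M$ sign vectors. Except with probability $e^{-x}$, every $\chi$ satisfies
$$\mathcal Z\le m(16R\lambda_x+15r\nu+3\nu^2).$$
With (7), (8) and $\nu\le r$, this gives $\hat H(h)\ge H(h)/32-4R\lambda_x-6r\nu$. Now use (4). ∎

**Proof of Theorem 2.** We localize by convexity, as in van de Geer (2008) and Chinot, Lecué and Lerasle (2020).

By Theorem 1 and Markov's inequality for the $x$th moment, except with probability $e^{-x}$,
$$\Omega^*\Big(\frac1m\sum_i\xi_i\Psi^\circ(X_i)\Big)\le22e\lambda_x\le\lambda/4.$$
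Work on the intersection of this event, the event of Proposition 6, and $\{D(f_b)\le A\}$.

Let $v=t(\hat b-b)$ with $t\in[0,1]$. By convexity, the objective at $b+v$ is at most its value at $b$. Using (1), $\sum_i\xi_i=0$ and (C), we obtain
$$D(f_{b+v})+\tfrac\lambda4\Omega(v)\le D(f_b)+\lambda\Gamma\|v\|.\tag{9}$$

Suppose $\|\hat b-b\|>r$, and choose $t$ so that $\|v\|=r$. Then (9) gives $\Omega(v)\le R$. By (M), Proposition 6 and (9),
$$\frac{\mu r^2}{192}\le2A+\lambda\Gamma r+R\lambda_x+r\nu\le3A+2r(\lambda\Gamma+\nu)\le\frac{7\mu r^2}{1600}.$$
This is false, so $\|\hat b-b\|\le r$. The other two conclusions follow from (9) with $t=1$. ∎

## 5. Checking the hypotheses

**Lemma 7.** Under (P1) or (P2), $240\lambda_x\le C_*K/\sqrt m$ for an absolute constant $C_*$. Moreover, RE$(\kappa)$ implies (C) with $\Gamma=\frac32\sqrt\Delta/\kappa$.

*Proof.* Let $z=\sum_i\zeta_i\delta_i\Psi^\circ(X_i)$.

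*Noise under (P1).* We have $\Omega\ge\sqrt{y_0}\,|\cdot|_1$. By (2),
$$\big\||z|_\infty\big\|_x\le(pd)^{1/y_0}\max_{j,k}\|z_{jk}\|_{y_0}\le CK\sqrt{my_0}.$$

*Noise under (P2).* Suppose that
$$\|\langle u,z_j\rangle\|_y\le\beta\sqrt y\quad\text{for all }j,\text{ all unit }u,\text{ and }2\le y\le2\omega_1^2.\tag{10}$$
A $\frac12$-net of the sphere with at most $5^d$ points gives $\||z_j|_2\|_y\le10\beta\sqrt y$ for such $y\ge d$. Take $y=2\omega_k^2$. For $t\ge e$, Markov's inequality yields
$$\mathbb P\big(|z|_{(k)}>15\beta t\omega_k\big)\le\frac pk\,t^{-2\omega_k^2}\le\frac kp\,t^{-2x}.$$
Sum over the powers of two $k\le p$, and note that $\omega_k^2\le2\omega_j^2$ for $k\le j<2k$. Since $\Omega^*(z)\le\max_j|z|_{(j)}/\omega_j$, we get $\mathbb P(\Omega^*(z)>22\beta t)\le2t^{-2x}$. Hence $\|\Omega^*(z)\|_x\le C\beta$.

In case (b), (2) gives (10) with $\beta=CK\sqrt m$.

In case (a), condition on $(\zeta_i,\delta_i)_i$. The $X_i$ with $\delta_i=1$ are then independent with law $Q$. So (10) holds conditionally with $\beta=CKN$, where $N^2=\sum_i\zeta_i^2\delta_i$. Splitting the coordinates at $\sqrt m$ shows that
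$$N\le\sqrt m+\sum_i\delta_i\min(\zeta_i^2/\sqrt m,\,|\zeta_i|).$$
Use $e^w-1\le we^w$ and $\mathbb E\zeta_1^2e^{|\zeta_1|/2}=16$ to get
$$\mathbb Ee^{N/2}\le e^{\sqrt m/2}(1+8q/\sqrt m)^n\le e^{9\sqrt m}.$$
Thus $\|N\|_x\le C(\sqrt m+x)\le2C\sqrt m$, as required.

*Condition (C).* The constraint $\mathcal B$ can only decrease the left side of (C). Under (P1), that side is at most $\frac32\Omega(v_S)-\frac12\Omega(v_{S^c})$. When this is positive, RE$(\kappa)$ and Cauchy–Schwarz give the claim.

Under (P2) we follow Bellec, Lecué and Tsybakov (2018). Let $\Omega_s(v)=\sum_{j\le s}\omega_j|v|_{(j)}$, which is at most $\sqrt\Delta|v|_2$. Assigning the $s$ largest weights to $S$ gives
$$\Omega(b+v_{S^c})\ge\Omega(b)+\Omega(v)-\Omega_s(v).$$
Also $\Omega(v_S)\le\Omega_s(v)$. So the left side of (C) is at most $2\Omega_s(v)-\frac12\Omega(v)$. This is at most $\frac32\sqrt\Delta|v|_2$, and it is positive only where RE$(\kappa)$ applies. ∎

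Bradic and Song also allow a convex function $\varphi$ of each group norm. Normalize so that $\varphi(0)=0$ and $\varphi'(0+)=1$, and let $\bar\varphi=\max_j\varphi'_+(|b_j|_{\gamma_j})$. The left side of (C) is then at most $(\bar\varphi+\frac12)\Omega(v_S)-\frac12\Omega(v_{S^c})$. So Theorem 2 covers these penalties too, with $\Gamma=(\bar\varphi+\frac12)\sqrt\Delta/\kappa$ and cone constant $2\bar\varphi+1$ in place of 3.

**Lemma 8.** Assume (T) and $\mathbb P(U\ge a_1\mid X)\ge c_0$ for some $a_1\in(0,1]$. Put $\beta=c_0e^{-B-e^B}/4$. Then $q\ge\beta a_1/2$. For a suitable single period, every $h$ in (T) satisfies
$$qH(h)\ge\frac{\beta a_1}{8B^2}\,\mathbb Eh^2.$$

*Proof.* Take $\mathcal J=\{l\}$ with $a_1/2<2^{l+1}\le a_1$. On $\{|g|\le B\}$ we have $\mathbb P(\delta=1,J=l\mid X)\ge\beta a_1$. This gives the bound on $q$, and also
$$qH(h)\ge\beta a_1\inf_c\mathbb E[1_{\mathcal A}\rho(h-c)].$$
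We may restrict to $|c|\le B$. Then $\rho(h-c)\ge(h-c)^2/(4B^2)$ on $\mathcal A$. Since $\mathbb Eh=0$, Cauchy–Schwarz gives
$$\inf_c\mathbb E[1_{\mathcal A}(h-c)^2]=\mathbb E[h^21_{\mathcal A}]-\frac{(\mathbb E[h1_{\mathcal A^c}])^2}{\mathbb P(\mathcal A)}\ge\mathbb Eh^2-\frac{\mathbb E[h^21_{\mathcal A^c}]}{\mathbb P(\mathcal A)}\ge\frac{\mathbb Eh^2}2.\qquad∎$$

**Lemma 9.** Let $u=f-g$. Any constant may first be added to $f$.

1. $\mathbb ED(f)\le\mathcal E(f)$.
2. Suppose $U\le a$ and $\min(e^u,ae^f)\le K'$, where $K'\ge1$. Then $\mathcal E(f)\le K'\,\mathbb Eu^2/(2q)$.
3. If $|u|\le K'$, then $D(f)\le C_{K'}(\mathbb E_Qu^2+x/m)$ with probability at least $1-e^{-x}$.

*Proof.* For part 1, bound the $k$th minimum in $D$ by its value at $c(t_k)$. Since $I_k$ has conditional law $\pi_k$, the resulting sum has mean
$$\mathbb E\sum_k\psi(u_{I_k}-c(t_k))=m\,\mathbb E_Q\psi(u-c(Z)).$$

For part 2, use $\psi(u)\le\frac12u^2\max(1,e^u)$ and $\mathbb P(\delta=1\mid X)\le\min(1,ae^g)$.

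For part 3, note that $mD(f)\le\sum_i(\delta_i-\xi_i)\psi(u_i)$. By symmetrization and Theorem 1, the $L^x$ norm of this sum is at most
$$m\,\mathbb E_Q\psi(u)+24\Big\|\sum_i\zeta_i\delta_i\psi(u_i)\Big\|_x.$$
Apply (2) and Markov's inequality. ∎

## 6. Proofs of Theorems 3 and 5

**Proof of Theorem 3.** Take $\|v\|=q^{-1/2}\mathrm{sd}(f_v)$. Then $V(f_v)\le\mathrm{Var}_Q(f_v)\le\|v\|^2$.

Lemma 7 gives (C) and $\lambda\ge240\lambda_x$. Lemma 8 with $a_1=1$ gives (M) with $M=1$ and $\mu=\beta/(8B^2)$, provided $r\le1$. Since $\nu^2=x/m\le\Delta/m$, we have $r\le C\varrho$, which is at most 1 when $c$ is small. Theorem 2 and the triangle inequality prove the first claim.

Under (P1), Theorem 2 also gives $K|\hat b-b|_1\le KR/\sqrt{y_0}\le CR_1$. Consider all $h=f_v-\mathbb Ef_v$ with $\mathbb Eh^2\le r^2$ and $K|v|_1\le CR_1$. They are bounded by $2CR_1$. Symmetrization, contraction and Hoeffding's maximal inequality give
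$$\mathbb E\sup_h\Big(\frac1n\sum_ih_i^2-\mathbb Eh^2\Big)\le C'R_1^2\sqrt{y_0/n}.$$
After rescaling, (3) shows that, except with probability $e^{-x}$,
$$\sup_h\frac1n\sum_ih_i^2\le C''\Big(r^2+R_1^2\sqrt{y_0/n}+R_1r\sqrt{x/n}+R_1^2x/n\Big).$$
Since $R_1\sqrt{y_0/n}\le\varrho^2\le1$, this is at most a constant times $\varrho^2(1+R_1)$. ∎

**Proof of Theorem 5.** Write $b=\sigma e_0$ with $|e_0|_2=1$, and let $G=\langle e_0,X\rangle$. Decompose $v=v_\perp+te_0$, and put
$$N(v)^2=|v_\perp|_2^2+\frac{t^2}{1+\sigma^2},\qquad \tilde h=f_v-\mathbb E[f_v\mid J]=\langle v_\perp,X\rangle+t\big(G-\mathbb E[G\mid J]\big).$$

The observation $T$ has Fisher information $\sigma^2$ about $G$, and the standard normal prior has information 1. The van Trees inequality (Gill and Levit, 1995) bounds the mean squared error of any estimator below by the reciprocal of their sum. So $\mathbb E(G-\mathbb E[G\mid J])^2\ge1/(1+\sigma^2)$, and hence $\mathbb E\tilde h^2\ge N(v)^2$.

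Next, $\log T+\sigma G$ is the logarithm of a standard exponential, and $|\log T-J\log2|\le\log2$. Therefore
$$\|G-\mathbb E[G\mid J]\|_4\le2\inf_{c(\cdot)}\|G-c(J)\|_4\le C/(1+\sigma).$$
It follows that $\mathbb E\tilde h^4\le CN(v)^4$.

Also $\mathbb E|J|\le C(1+\sigma)$. Take $\mathcal J=\{l:|l|\le C'(1+\sigma)\}$ with $C'$ a large absolute constant. By Markov's inequality and Cauchy–Schwarz,
$$V(f_v)=\mathbb E[\tilde h^21\{J\in\mathcal J\}]\ge N(v)^2/2.$$
So $\|v\|^2=V(f_v)$ satisfies $\|v\|^2\ge\kappa^2|v|_2^2$ for all $v$, with $\kappa^2=1/(2+2\sigma^2)$.

For a centred $Y$ with independent copy $Y'$, the bound $\rho(u)\ge u^2-u^4/4$ gives
$$4\,\mathbb E\rho(Y-c)\ge\mathbb E\rho(Y-Y')\ge2\mathbb EY^2-2\mathbb EY^4.$$
Applying this within each period gives $H(f_v)\ge\frac12(\|v\|^2-C\|v\|^4)$. So (M) holds with $\mu=1/4$ when $r$ is below an absolute constant.

Finally, $\nu^2\le M^2x/n\le C(1+\sigma^2)\Delta/n$. Theorem 2 with $A=0$ gives $\|\hat b-b\|^2\le C(1+\sigma^2)\Delta/n$. Divide by $\kappa^2$. ∎

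## 7. Proof of Theorem 4

**Moment bounds.** Let $\mathbb P_\pm$ have density $e^{\pm g}/\mathbb Ee^{\pm g}$ with respect to the law of $X$. Let $\tilde{\mathbb P}$ be $\mathbb P_+$ if $a<1$, and the law of $X$ otherwise.

In $\mathcal G_2$, each univariate component is bounded by $K_\alpha=(2\sum_kk^{-2\alpha})^{1/2}$. For $\mathcal G_2$, let $h$ be any sum of centred univariate components bounded by $2K_\alpha$. For $\mathcal G_1$, let $h$ be any linear function. Then
$$\mathbb Ee^{\pm g}\le C,\qquad \mathbb E[g^2e^{|g|}]\le C\,\mathbb Eg^2,\tag{11}$$
$$\widetilde{\mathrm{Var}}(h)+\log\tilde{\mathbb E}e^{h-\tilde{\mathbb E}h}\le C\,\mathbb Eh^2,\tag{12}$$
$$\mathbb E[h^2(h^2+g^2)]\le C\,\mathbb Eh^2\quad\text{if }\mathbb Eh^2\le1.\tag{13}$$

For $\mathcal G_1$ these follow from $\mathbb P_\pm=N(\pm b,I)$ and Gaussian moments.

For $\mathcal G_2$, the measures $\mathbb P_\pm$ are products whose marginal densities are at most $e^{K_\alpha}$. A bounded centred variable $Y$ satisfies $\log\mathbb Ee^Y\le C\mathbb EY^2$. Each component $g^{(j)}$ satisfies
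$$|\mathbb E_\pm g^{(j)}|\le\big|\mathbb E[g^{(j)}(e^{\pm g^{(j)}}-1)]\big|\le C\,\mathbb E(g^{(j)})^2.$$
Summing over the independent components gives (11) and (12). For (13), expand the product to get
$$\mathbb E[h^2g^2]\le3\,\mathbb Eh^2\,\mathbb Eg^2+\sum_j\mathbb E[(h^{(j)}g^{(j)})^2],$$
and use the same bound with $h$ in place of $g$.

**Upper bound.** For $\mathcal G_1$, take $\Psi=X$ and $\mathcal B=\mathbb R^{pd}$. For $\mathcal G_2$, take $\Psi_j=(\phi_k(X_j))_{k\le d}$ and
$$\mathcal B=\Big\{b:\sum_kk^{2\alpha}b_{jk}^2\le1\text{ for all }j\Big\},\qquad d=\lceil\epsilon^{-1/(2\alpha)}\rceil,\qquad \epsilon=\mathfrak r_2/s.$$
Let $b$ be the coefficient vector of $g$, truncated at $d$ for $\mathcal G_2$. Take $x=\log(8/\eta)$. We may assume that $\mathfrak r_i$ is below a small constant depending on $(c_0,\alpha,\eta)$, since otherwise $\hat g=0$ suffices.

By (13), condition (T2) holds. Apply Lemma 8 with $a_1=\min(a,1)$. Together with (11) and $\mathbb P(\delta=1\mid X)\le\min(1,ae^g)$, it gives $q\asymp a_1$. Hence $m\asymp n_*$, and the $X$-marginal of $Q$ is at most $C\tilde{\mathbb P}$.

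By (12), we may take $\|v\|=C|v|_2$ in Theorem 2. Lemma 8 then gives (M) with a constant $\mu$ whenever $r\le1$.

For $\mathcal G_1$, case (a) of (P2) holds with a constant $K$, and $\mathcal E(f_b)=0$.

For $\mathcal G_2$, the one-dimensional marginal densities of $Q$ are bounded and $|\Psi_j|_2\le\sqrt{2d}$. Moreover $d\le2n_*^{1/(2\alpha+1)}$ and $s\le n_*$. Hence $\Delta/n_*\le(3+x)\mathfrak r_2$, and
$$d\omega_1^2/n_*\le2(3+x)\epsilon^{1-1/(2\alpha)}+2n_*^{-1/2}\log n_*.$$
This is small, because $\alpha>1/2$ and $1/n_*\le\epsilon\le\mathfrak r_2$. So case (b) of (P2) holds with a constant $K$. With $u=f_b-g$, (12) gives
$$\mathcal E(f_b)\le C\inf_c\tilde{\mathbb E}\psi(u-c)=C\log\tilde{\mathbb E}e^{u-\tilde{\mathbb E}u}\le C'\mathbb Eu^2\le C'sd^{-2\alpha}\le C'\mathfrak r_2.$$

In both cases, minimize $m\ell(f_b)+C\sqrt{n_*}\,\Omega(b)$ over $\mathcal B$, with $C$ large. This criterion does not involve $g$. Theorem 2 with $A=2\mathcal E(f_b)/\eta$ gives $|\hat b-b|_2^2\le C_\eta\mathfrak r_i$ with probability at least $1-\eta$. Adding $\mathbb E(f_b-g)^2\le\mathfrak r_i$ proves the upper bound.

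**Lower bound.** Let $\mathbf P_g$ be the law of the sample. For one observation, the log likelihood ratio against $g=0$ is $\delta g-Z(e^g-1)$. Also $\mathbb E_g[Ze^g\mid X]=\mathbb E_g[\delta\mid X]$. Hence, by (11),
$$\mathrm{KL}(\mathbf P_g\|\mathbf P_0)=n\,\mathbb E_g[\delta\psi(-g)]\le\tfrac12n_*\mathbb E[g^2e^{|g|}]\le Cn_*\mathbb Eg^2.\tag{14}$$

We use Birgé's lemma (Massart, 2007, Corollary 2.18). Suppose $N\ge2$ hypotheses include $\mathbf P_0$, and each has divergence at most $\frac12\log N$ from $\mathbf P_0$. Then every test errs with probability at least $1/(2e+1)>0.15$ under one of them. We apply this to two families.

*First family.* Fix $s$ groups and the first $d'$ coordinates of each. Take $d'=d$ for $\mathcal G_1$ and $d'=\lceil n_*^{1/(2\alpha+1)}\rceil$ for $\mathcal G_2$, and let $k=sd'$. The Varshamov–Gilbert bound gives a subset of $\{0,1\}^k$ that contains 0, has Hamming separation at least $k/8$, and has log-cardinality at least $ck$.

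Multiply these vectors by $t$, where $t^2=c'\min(1/n_*,1/k)$. For small $c'$, the resulting functions lie in the class, and (14) verifies the hypothesis of Birgé's lemma. Their squared separation has order $\min(1,sd'/n_*)$.

*Second family.* If $p\ge4s$, there is a set of binary vectors of length $p$ and weight $s$ with Hamming separation at least $s/2$ and log-cardinality at least $cs\log(ep/s)$ (Massart, 2007, Lemma 4.10). Add the zero vector, and use the first coordinate of each group.

Take $t^2=c'\min(\log(ep/s)/n_*,\,1/s)$. Again the functions lie in the class and Birgé's lemma applies. The squared separation has order $\min(1,s\log(ep/s)/n_*)$. If $p<4s$, the first family already gives this order.

Any estimator yields a test by choosing the nearest hypothesis. The larger of the two squared separations is at least a constant times $\min(1,\mathfrak r_i)$. ∎

## 8. The term $\mathcal E(f_b)$ cannot be dropped

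Take no censoring, $p=d=1$, $\Psi(X)=X$ and any penalty $\lambda|b|$ with $\lambda\ge0$. Fix $L\ge16$. Let $X=L$ with probability $w=e^{-L/4}$, and otherwise let $X$ be 0 or 1 with equal probability. Let $g=1\{X=1\}$.

Condition (T1) holds with $B$ independent of $L$. Also $\mathrm{Var}(f_1-g)\le L^2e^{-L/4}$, which tends to zero as $L\to\infty$.

For fixed $L$, the following hold with probability tending to one as $n\to\infty$:

* $\sum_iX_i\le n$.
* At least $n/4$ subjects fail before time $1/2$.
* At least $nw/2$ subjects with $X=L$ are at risk at time $1/2$.

For $b\ge1/2$, the average of $e^{bX}$ over any risk set is at least 1. On the event above, it is at least $we^{bL}/2$ before time $1/2$. So
$$\ell(f_b)-\ell(0)\ge\tfrac14(bL-L/4-\log2)-b>0.$$
Hence $\hat b<1/2$, and $\mathrm{Var}(f_{\hat b}-g)\ge(1-w)/16$.

Thus no inequality $\mathrm{Var}(f_{\hat b}-g)\le C(c_0,B)\,\mathrm{Var}(f_b-g)+o_{\mathbb P}(1)$ can hold in the generality of Theorem 3.
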